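\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\d{{\partial}}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\SS{{\mathcal S}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Cauchy theory for the Hartree system]{Sharp conditions for uniqueness and global regularity in the time-dependent Hartree approximation}
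\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent Hartree system with an unbounded coupling potential. Carles, Fermanian Kammerer and Lasser proved global existence and uniqueness for data in the domain of the Hamiltonians, under commutator conditions involving two derivatives of the coupling. We show that local existence and weak--strong uniqueness require no derivative of the coupling, and that a first order condition makes the solutions global. Under this condition, all data of finite energy generate global solutions, which are unique for generic data. Two counterexamples show that these results are sharp. Uniqueness can fail at every level of regularity below the domain, even if commutator conditions of all orders hold. If our gradient bound is relaxed by any unbounded factor, the graph norm can blow up in finite time.
\end{abstract}

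\maketitle

\section{Introduction}

Let a quantum system with two groups of variables $x\in\R^{d_1}$, $y\in\R^{d_2}$ evolve according to $i\d_t\psi=H\psi$, where
\[
H=H_x+H_y+w(x,y),\qquad H_x=-\tfrac12\Delta_x+V_1(x),\qquad H_y=-\tfrac12\Delta_y+V_2(y),
\]
and all potentials are real. The Dirac--Frenkel principle, restricted to products $u(t,x)v(t,y)$, leads to the \emph{time-dependent Hartree system}
\begin{equation}\label{eq:system}
\begin{cases}
i\d_tu=H_xu+W_1[v]u,& u(0)=u_0,\\
i\d_tv=H_yv+W_2[u]v,& v(0)=v_0,
\end{cases}
\end{equation}
with $\|u_0\|_{L^2}=\|v_0\|_{L^2}=1$ and with the mean fields
\[
W_1[v](x)=\int w(x,y)|v(y)|^2dy,\qquad W_2[u](y)=\int w(x,y)|u(x)|^2dx .
\]
We refer to \cite{Lubich,CFL} for the derivation. When $w$ grows as fast as $V_1+V_2$, the mean fields have the same strength as the linear part, and \eqref{eq:system} behaves like a quasilinear system.

Related Cauchy problems were solved for Coulomb interactions in \cite{CLB}, for couplings in the Schwartz class in \cite{JSZ}, and for scalar equations with convolution kernels of at most quadratic growth in \cite{Masaki}. For general unbounded couplings, the best result known to us is due to Carles, Fermanian Kammerer and Lasser \cite[Theorem~3.11]{CFL}. They consider smooth potentials such that
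\begin{itemize}
\item[{\bf(H1)}] $V_1,V_2\ge1$;
\item[{\bf(H2)}] $|w|\le c_0(V_1+V_2+C)$ for some $c_0<1$.
\end{itemize}
Their third assumption, {\bf(H3)}$_{\alpha,\beta}$, asks that for $1\le k\le\alpha$ the forms $H_x^{k-1}[w(\cdot,y),H_x]$ and $[w(\cdot,y),H_x]H_x^{k-1}$ be bounded on $D(H_x^{k/2})$ with norm $O(V_2(y))$, and symmetrically in $y$ up to the order $\beta$. For integers $\alpha,\beta\ge2$ they obtain a unique global solution in $D(H_x^{\alpha/2})\times D(H_y^{\beta/2})$.

This leaves two questions. Is the problem well posed in the energy space, $\alpha=\beta=1$? Are the commutator conditions needed? We answer both. In the energy space global solutions always exist, and they are unique for generic data, but not for all data: the exponent $2$ is the exact threshold for uniqueness. The commutator conditions are not needed locally in time. Globally they can be replaced by {\bf(H3)}$_{1,1}$, or by $|\nabla w|\lesssim V_1+V_2$ when $|\nabla V_j|\lesssim V_j$, and this growth rate for $\nabla w$ is optimal.

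The positive results are proved in three steps.
\begin{enumerate}
\item We compare a regular solution with a solution of finite energy by a relative energy argument, in the spirit of \cite{Dafermos}. The relative energy is the quadratic form of $H$, evaluated on the difference of the two product states.
\item Following an idea of Kato \cite{Kato87}, we estimate time derivatives instead of space derivatives. Regularity in space is recovered from an elliptic estimate.
\item We reach the energy space through a Gronwall inequality for a measure of noncompactness, a device that goes back to \cite{Ambrosetti}. Generic uniqueness then follows from Baire's theorem, as in Galeati's work \cite{Galeati} on the Euler equations.
\end{enumerate}
The first counterexample rests on Bragg reflection by a bounded oscillating potential, which we describe by coupled mode equations (see e.g.\ \cite{GWH}). In the second one, the two subsystems take turns in accelerating small wave packets of each other.

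\subsection{Outline}
Section~\ref{sec:result} contains the assumptions and the three theorems. The steps above occupy Sections~\ref{sec:stab}, \ref{sec:strong} and~\ref{sec:energy}. The counterexamples are built in Sections~\ref{sec:nonuniq} and~\ref{sec:blowup}. Sufficient conditions for our assumptions are checked in Section~\ref{sec:sufficient}.

\subsection{Notations}
The $L^2$ norm is $\|\cdot\|$, and the inner product $\<\cdot,\cdot\>$ is antilinear in its first argument. The usual Sobolev spaces are $H^k$, and $\<y\>=(1+|y|^2)^{1/2}$. By $f\lesssim g$ we mean $f\le Cg$ with $C$ independent of time, space and any approximation index, and $f\asymp g$ means $f\lesssim g\lesssim f$. Statements of \cite{CFL} are numbered as in the arXiv version.

\section{Main results}\label{sec:result}

\subsection{Functional setting}
Throughout, we assume:
\smallskip

\noindent{\bf(A1)} $V_1$ and $V_2$ are continuous, and $V_1,V_2\ge1$.
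\smallskip

\noindent Then $H_x,H_y\ge1$ are essentially self-adjoint on $C_c^\infty$ \cite[Theorem~X.28]{RS}. For $s\in\R$, let $\HH^s_x$ be the Hilbert space with norm $\|f\|_s=\|H_x^{s/2}f\|$, and define $\HH_y^s$ likewise. For $\Phi=(u,v)$ we put $\|\Phi\|_s^2=\|u\|_s^2+\|v\|_s^2$, and
\[
\SS^s=\{(u,v)\in\HH^s_x\times\HH^s_y:\ \|u\|=\|v\|=1\}.
\]
The energy is
\[
E(\Phi)=\|\Phi\|_1^2+\iint w(x,y)|u(x)|^2|v(y)|^2dx\,dy .
\]
By reversibility it is enough to consider $t\ge0$.

\begin{definition}
Let $I=[0,T]$ or $[0,T)$. A \emph{finite energy solution} on $I$ is a distributional solution $\Phi\in C(I;L^2\times L^2)\cap L^\infty_{\rm loc}(I;\HH^1_x\times\HH^1_y)$ of \eqref{eq:system} such that $\Phi(0)\in\SS^1$ and $E(\Phi(t))\le E(\Phi(0))$ for all $t\in I$. It is \emph{strong} if in addition $\Phi\in L^\infty_{\rm loc}(I;\HH^2_x\times\HH^2_y)$.
\end{definition}

At the $\HH^2$ level the energy condition holds automatically (see \S\ref{sec:cons}), so the solutions considered in \cite{CFL} are strong solutions.

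\subsection{Main assumptions}
The local theory uses only a size condition on $w$ and an elliptic estimate.
\smallskip

\noindent{\bf(A2)} $w$ is a Borel function, and there are $c_0\in[0,1)$ and $C_0>0$ such that
\[
-c_0\bigl(V_1(x)+V_2(y)\bigr)-C_0\le w(x,y)\le C_0V_1(x)V_2(y).
\]

\noindent{\bf(A3)} $\|V_jf\|\lesssim\|(-\frac12\Delta+(1-c_0)V_j)f\|$ for $f\in C_c^\infty(\R^{d_j})$ and $j=1,2$.
\smallskip

\noindent For the global theory we add a first order condition.
\smallskip

\noindent{\bf(A4)} $w=w_0+w_1+w_2$, where $w_1,w_2$ are real $C^1$ functions with
\[
|w_1|+|\nabla_{x,y}w_1|\lesssim V_1(x),\qquad |w_2|+|\nabla_{x,y}w_2|\lesssim V_2(y),
\]
and where, for all $x,y$ and all $f,g\in C_c^\infty$,
\[
|\IM\<w_0(\cdot,y)f,H_xf\>|\lesssim V_2(y)\|f\|_1^2,\qquad
|\IM\<w_0(x,\cdot)g,H_yg\>|\lesssim V_1(x)\|g\|_1^2 .
\]

\begin{remark}\label{rem:compare}
Clearly {\bf(H2)} implies {\bf(A2)}, and {\bf(H3)}$_{1,1}$ implies {\bf(A4)} with $w=w_0$. Condition {\bf(A3)} is the separation property of Everitt and Giertz \cite{EG}. It is not listed among the hypotheses of \cite{CFL}, but the proof there relies on it. Indeed, the Kato--Rellich argument in \cite[\S4.1]{CFL} takes $c_0V_1$ to be $H_x$-bounded with relative bound less than one, and likewise for $V_2$, which implies {\bf(A3)}. The bound $\|V_jf\|\lesssim\|f\|_2$ is used again in \cite[\S5]{CFL}.
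\end{remark}

\begin{lemma}[Sufficient conditions]\label{lem:suff}
Let $V_j\ge1$ be $C^1$ with $|\nabla V_j|\lesssim V_j$. Then {\bf(A3)} holds for every $c_0\in[0,1)$. If moreover $w\in C^1$ and
\begin{equation}\label{eq:grad}
|w|+|\nabla_{x,y}w|\lesssim V_1+V_2,
\end{equation}
then {\bf(A4)} holds.
\end{lemma}

We prove this lemma in Section~\ref{sec:sufficient}.

\begin{example}
Let $V_1=1+|x|^{2m}$ and $V_2=1+|y|^{2m}$. Every real polynomial $w$ of degree at most $2m$ which obeys the lower bound in {\bf(A2)} satisfies all our assumptions. For $d_1=d_2=1$ and $m=3$ this includes $w=\frac12x^5y$, for which even {\bf(H3)}$_{1,1}$ fails. To see this, take $y=1$ and $f=\varphi(x-R)e^{iR^3x}$ with $\varphi\in C_c^\infty$ real: the commutator form has size $R^7$, while $\|f\|_1^2\asymp R^6$. For $m=1$, the coupling $w=w_0=|x|^2|y|^2$ is also allowed, although it violates {\bf(H2)}.
\end{example}

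\subsection{Main results and comments}

\begin{theorem}\label{theo:main}
Let $d_1,d_2\ge1$, and assume {\bf(A1)}--{\bf(A3)}.
\begin{enumerate}
\item For each $\Phi_0\in\SS^2$ there are $T^*\in(0,\infty]$ and a strong solution $\Phi$ on $[0,T^*)$ with $\Phi(0)=\Phi_0$. It conserves both $L^2$ norms and the energy. Every finite energy solution with the same datum coincides with $\Phi$ as long as both are defined. If $T^*<\infty$, then $\|\Phi(t)\|_2\to\infty$ as $t\to T^*$.
\end{enumerate}
If {\bf(A4)} holds as well, then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $T^*=\infty$, and $\|\Phi(t)\|_2\le Ce^{Ct}\|\Phi_0\|_2$, where $C$ depends only on the potentials and on an upper bound for $\|\Phi_0\|_1$.
\item For each $\Phi_0\in\SS^1$ there is a solution $\Phi\in C(\R_+;\SS^1)$ with constant energy.
\item There is a dense $G_\delta$ subset $\mathcal G$ of $\SS^1$, containing $\SS^2$, such that for $\Phi_0\in\mathcal G$ the finite energy solution $\Phi$ is unique. If $\Phi_n$ are global finite energy solutions and $\Phi_n(0)\to\Phi_0\in\mathcal G$ in $\SS^1$, then $\Phi_n\to\Phi$ in $\SS^1$, locally uniformly in time.
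\end{enumerate}
\end{theorem}

One would like to take $\mathcal G=\SS^1$. This is impossible, even under the strongest form of the assumptions of \cite{CFL}.

\begin{theorem}[The regularity threshold is sharp]\label{theo:nonuniq}
Let $d_1=d_2=1$. There are smooth potentials, with $V_1\asymp\<x\>^2$ and $V_2\asymp\<y\>^2$, which satisfy {\bf(A1)}--{\bf(A4)}, {\bf(H2)} and {\bf(H3)}$_{\alpha,\beta}$ for all $\alpha,\beta$, and for which \eqref{eq:system} has two solutions
\[
(u,v),\ (\tilde u,\tilde v)\in\bigcap_{k\ge0}\ \bigcap_{s<2}C(\R_+;\HH_x^k\times\HH^s_y)
\]
with the same normalized datum. Both conserve the $L^2$ norms and the energy, and $|u(t)|^2\ne|\tilde u(t)|^2$ for all small $t>0$.
\end{theorem}

One would also like to drop {\bf(A4)} from item (2). In fact \eqref{eq:grad} cannot be weakened by any unbounded factor.

\begin{theorem}[The gradient condition is sharp]\label{theo:blowup}
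Let $d_1=d_2=1$, and let $\gamma:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are smooth potentials such that
\begin{equation}\label{eq:almost}
V_j\ge1,\quad|V_j'|\le V_j,\quad|w|\le\tfrac12(V_1+V_2),\quad|\nabla w|\le(V_1+V_2)\,\gamma(V_1+V_2),
\end{equation}
and a datum $\Phi_0\in\SS^2$ for which $T^*\le1$.
\end{theorem}

Potentials satisfying \eqref{eq:almost} obey {\bf(H1)}, {\bf(H2)} and {\bf(A3)}. The blow-up therefore takes place while the energy norm stays bounded.

The potentials in both counterexamples are built for the purpose. We do not decide whether uniqueness holds in the whole energy space for special classes such as polynomials. Nor do we revisit the propagation of regularity above $\HH^2$: by item (1), the more regular solutions of \cite{CFL} coincide with ours.

\section{Elliptic and stability estimates}\label{sec:stab}

In this section we assume {\bf(A1)}--{\bf(A3)}. Note that $|w|\lesssim V_1V_2$. Each statement in the variable $x$ has an analogue in $y$, which we use without comment.

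\subsection{Two linear lemmas}

\begin{lemma}\label{lem:elliptic}
Let $W$ be measurable with
\begin{equation}\label{eq:W}
-c_0V_1-M\le W\le MV_1 .
\end{equation}
If $f\in\HH^1_x$ and $F=(H_x+W)f\in L^2$, then $f\in\HH_x^2$ and
\[
\|V_1f\|+\|f\|_2\le C_M(\|F\|+\|f\|).
\]
In particular $\|V_1f\|\lesssim\|f\|_2$, and the form sum $H_x+W$ has domain $\HH^2_x$.
\end{lemma}

\begin{proof}
Let $L=-\frac12\Delta+(1-c_0)V_1$. Its form domain is $\HH^1_x$, and $C_c^\infty$ is a core, so $V_1L^{-1}$ is bounded by {\bf(A3)}. Kato's inequality \cite[Theorem~X.27]{RS} gives $L|f|\le G:=|F|+M|f|$ in the sense of distributions. By density we may test this against nonnegative elements of $\HH_x^1$. The choice $(|f|-L^{-1}G)_+$ shows that $|f|\le L^{-1}G$. Hence $\|V_1f\|\lesssim\|G\|$, and it remains to write $H_xf=F-Wf$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $f_n$ be bounded in $L^\infty([0,T];\HH^1_x)$ and solve $i\d_tf_n=(H_x+W_n(t))f_n$, with $W_n$ real and $|W_n|\le MV_1$. If $f_n(s)$ converges in $L^2$ for one $s\in[0,T]$, then $(f_n)$ is relatively compact in $C([0,T];L^2)$.
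\end{lemma}

\begin{proof}
The sequence is uniformly Lipschitz with values in $\HH^{-1}_x$, hence equicontinuous in $L^2$. Let $\zeta\ge0$ be smooth, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Then
\[
\Bigl|\frac d{dt}\int\zeta(x/R)|f_n|^2dx\Bigr|\lesssim R^{-1}\|f_n\|\,\|\nabla f_n\|,
\]
so the $L^2$ tails are uniformly small. The theorems of Rellich and Ascoli conclude the proof.
\end{proof}

\subsection{Conservations}\label{sec:cons}
A solution in $L^\infty(\HH^1)$ belongs to $W^{1,\infty}(\HH^{-1})$. We may thus pair the equations with $u$ and $v$, and the $L^2$ norms are conserved. By Lemma~\ref{lem:elliptic}, a solution in $L^\infty(\HH^2)$ belongs to $W^{1,\infty}(L^2)$. Its energy is then Lipschitz in time, with derivative
\[
2\RE\<(H_x+W_1[v])u,\d_tu\>+2\RE\<(H_y+W_2[u])v,\d_tv\>=0 .
\]
By {\bf(A2)}, $E$ is continuous and bounded on bounded subsets of $\SS^1$, and
\[
E(\Phi)\ge(1-c_0)\|\Phi\|_1^2-C_0 .
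\]
So along a finite energy solution $\|\Phi(t)\|_1$ is bounded, and $W_1[v(t)]$ satisfies \eqref{eq:W}, with constants controlled by $\|\Phi_0\|_1$. For a strong solution, Lemma~\ref{lem:elliptic} gives, with constants of the same kind,
\begin{equation}\label{eq:equiv}
\|\Phi(t)\|_2\asymp1+\|\d_t\Phi(t)\|_0\quad\text{for a.e. }t .
\end{equation}

\subsection{Relative energy}

\begin{proposition}\label{prop:stab}
Let $\Phi$ be a strong solution and $\tilde\Phi$ a finite energy solution on $[0,T]$. Set
\[
X=\|\Phi\|_2,\quad\delta=\|\tilde\Phi-\Phi\|_0,\quad D=\|\tilde\Phi-\Phi\|_1^2,\quad\eta=\bigl(E(\tilde\Phi(0))-E(\Phi(0))\bigr)_+ .
\]
Then, with $C$ depending only on the constants in {\bf(A2)} and {\bf(A3)},
\begin{align}
\delta(t)&\le\delta(0)+C\int_0^tX(X\delta+D)\,ds,\label{eq:delta}\\
D&\le C(\eta+X^2\delta).\label{eq:D}
\end{align}
Consequently, for some $C'$ depending also on $T$ and $\sup_{[0,T]} X$,
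\begin{equation}\label{eq:stab}
\sup_{[0,T]}\,(\delta+D)\le C'(\delta(0)+\eta).
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\tilde u-u$ and $g=\tilde v-v$. We have
\[
i\d_tf=(H_x+W_1[\tilde v])f+(W_1[\tilde v]-W_1[v])u
\]
in $\HH_x^{-1}$, and
\[
|W_1[\tilde v]-W_1[v]|\lesssim V_1\int V_2\,(2|v||g|+|g|^2)\,dy\lesssim V_1(X\delta+D).
\]
Pairing with $f$ gives $\frac d{dt}\|f\|^2\lesssim\|f\|\,X(X\delta+D)$. The same holds for $g$, and \eqref{eq:delta} follows.

Let $Q_0$ and $Q$ be the quadratic forms of $H_x+H_y$ and $H+C_0$ on $L^2(\R^{d_1+d_2})$. By {\bf(A2)}, $Q\ge(1-c_0)Q_0$. Put $\psi=u\otimes v$ and $\tilde\psi=\tilde u\otimes\tilde v$. Then $Q_0(\psi)=\|\Phi\|_1^2$ and $Q(\psi)=E(\Phi)+C_0$, and likewise for $\tilde\psi$. Moreover
\[
\|\tilde\psi-\psi\|\le2\delta,\qquad\|(H_x+H_y)\psi\|\lesssim X,\qquad\|(H+C_0)\psi\|\lesssim X^2 .
\]
The energy of $\Phi$ is constant, and that of $\tilde\Phi$ does not exceed its initial value. Hence
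\[
Q(\tilde\psi-\psi)=Q(\tilde\psi)-Q(\psi)-2\RE\<(H+C_0)\psi,\tilde\psi-\psi\>\le\eta+CX^2\delta .
\]
The same expansion for $Q_0$ gives
\[
Q_0(\tilde\psi-\psi)=\|\tilde\Phi\|_1^2-\|\Phi\|_1^2+O(X\delta)=D+O(X\delta).
\]
This proves \eqref{eq:D}. Gronwall's lemma then yields \eqref{eq:stab}.
\end{proof}

\section{Strong solutions}\label{sec:strong}

\subsection{Local existence and uniqueness}
Let $\Phi_0\in\SS^2$. The truncations $w^{(n)}=\max(-n,\min(w,n))$ satisfy {\bf(A2)} with the same constants as $w$. For a bounded coupling, the nonlinearity is Lipschitz on bounded subsets of $L^2\times L^2$, and the $L^2$ norms are conserved. By the theory of semilinear equations in Hilbert spaces \cite[\S4.3]{CH}, the system with coupling $w^{(n)}$ has a solution $\Phi_n\in C(\R_+;\SS^2)\cap C^1(\R_+;L^2\times L^2)$ with datum $\Phi_0$.

Let $X_n=\|\Phi_n\|_2$. We apply \eqref{eq:delta} to $\Phi_n$ and $\Phi_n(\cdot+\tau)$, and use $D\le(X_n+X_n(\cdot+\tau))\delta$. We then apply Gronwall's lemma, divide by $\tau$, and let $\tau\to0$. In view of \eqref{eq:equiv}, we find
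\[
X_n(t)\le C\|\Phi_0\|_2\exp\Bigl(C\int_0^tX_n^2\,ds\Bigr),
\]
where $C$ is controlled by $\|\Phi_0\|_1$. By continuity, $X_n\le2C\|\Phi_0\|_2$ on some interval $[0,T]$, with $T>0$ depending only on an upper bound for $\|\Phi_0\|_2$.

By Lemma~\ref{lem:tight} and interpolation, a subsequence converges in $C([0,T];\SS^1)$ to some $\Phi$, and
\begin{equation}\label{eq:local}
\|\Phi(t)\|_2\le2C\|\Phi_0\|_2,\qquad0\le t\le T .
\end{equation}
The mean fields converge pointwise and are dominated by a multiple of $V_j$. Hence $\Phi$ solves \eqref{eq:system}, and it is a strong solution by \S\ref{sec:cons}. Uniqueness among finite energy solutions is the case $\delta(0)=\eta=0$ of \eqref{eq:stab}. The blow-up alternative follows from the way $T$ depends on the datum. This proves Theorem~\ref{theo:main}(1).

\subsection{Globalization}
Assume {\bf(A4)}, and let $\Phi$ be the strong solution on $[0,T^*)$. In this subsection, constants are controlled by $\|\Phi_0\|_1$. Since $\d_t|v|^2=2\IM(\bar vH_yv)$, we have for each $x$
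\[
\d_t\int w_j(x,y)|v|^2dy=2\IM\<w_j(x,\cdot)v,H_yv\>,\qquad j=0,1,2 .
\]
For $j=0$ we use {\bf(A4)}, which extends to $g\in\HH^2_y$ by density because $|w_0|\lesssim V_1V_2$. For $j=1,2$ the right side equals $\IM\int\bar v\,\nabla_yw_j\cdot\nabla v\,dy$. We obtain
\begin{equation}\label{eq:dtW}
\Bigl|\d_t\int(w_0+w_1)|v|^2dy\Bigr|\lesssim V_1(x),\qquad
\Bigl|\d_t\int w_2|v|^2dy\Bigr|\lesssim\|V_2v\|\,\|\nabla v\|\lesssim X,
\end{equation}
where $X=\|\Phi\|_2$. The point is that the product $V_1X$ does not appear.

Let $\tau>0$ be small. The $L^2$ estimate for $u(\cdot+\tau)-u$, together with \eqref{eq:local} and \eqref{eq:dtW}, gives
\begin{align*}
\|u(t+\tau)-u(t)\|&\le\|u(\tau)-u_0\|+\int_0^t\bigl\|(W_1[v(s+\tau)]-W_1[v(s)])u(s)\bigr\|\,ds\\
&\lesssim\tau X(0)+\tau\int_0^{t+\tau}X(s)\,ds .
\end{align*}
The same bound holds for $v$, with the roles of $w_1$ and $w_2$ exchanged. Letting $\tau\to0$ and using \eqref{eq:equiv}, we get $X(t)\lesssim X(0)+\int_0^tX$ for a.e.\ $t$. Thus $X(t)\le Ce^{Ct}X(0)$, and this holds for every $t$ by weak lower semicontinuity. Theorem~\ref{theo:main}(2) follows.

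\section{Solutions in the energy space}\label{sec:energy}

\subsection{Existence}
Let $\Phi_0\in\SS^1$, and let $\Phi_n=(u_n,v_n)$ be global strong solutions with $\Phi_n(0)\to\Phi_0$ in $\SS^1$. They are bounded in $\SS^1$. Weak convergence does not suffice to identify the limit of the mean fields, since $V_2|v_n|^2$ could lose mass at infinity. We therefore prove strong compactness. Fix $T>0$ and write
\[
W_1[v_n]=P_n+R[v_n],\qquad R[g]=\int w_2(\cdot,y)|g(y)|^2dy .
\]
By {\bf(A4)}, $g\mapsto R[g]$ is Lipschitz from bounded subsets of $\HH^1_y$ to $W^{1,\infty}$. So $(f,g)\mapsto R[g]f$ is Lipschitz from bounded subsets of $\HH^1_x\times\HH^1_y$ to $\HH^1_x$. Moreover $P_n$ satisfies \eqref{eq:W} and, by \eqref{eq:dtW}, $|\d_tP_n|\le MV_1$, with $M$ independent of $n$.

By Lemma~\ref{lem:elliptic}, the norms $\|(H_x+P_n(t)+M)f\|$ are uniformly equivalent to $\|f\|_2$. They are Lipschitz in $t$, with constant $O(\|f\|_2)$, and each of them is preserved by the group generated by $H_x+P_n(t)$ at frozen $t$. Kato's theorem \cite[\S\S3--5]{Kato70} therefore provides a unitary propagator $U_n(t,s)$ for $H_x+P_n(t)$ which is bounded on $\HH^2_x$, uniformly in $n$ and in $t,s\in[0,T]$. By interpolation the same is true on $\HH^1_x$. We have
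\begin{equation}\label{eq:duhamel}
u_n(t)=U_n(t,0)u_n(0)-i\int_0^tU_n(t,s)R[v_n(s)]u_n(s)\,ds .
\end{equation}

For a bounded sequence $(f_n)$ in $\HH^1$, let $\kappa(f_n)$ be the infimum of all $r$ such that finitely many balls of radius $r$ cover the sequence. If $\pi_k\uparrow\mathrm{Id}$ are orthogonal projections of finite rank in $\HH^1$, then
\[
\kappa(f_n)=\lim_{k\to\infty}\sup_n\|(1-\pi_k)f_n\|_1 .
\]
For uniformly bounded measurable $F_n$, this formula shows that $s\mapsto\kappa(F_n(s))$ is measurable and that $\kappa(\int F_n\,ds)\le\int\kappa(F_n)\,ds$.

For fixed $f\in\HH^2_x$, the sequence $U_n(t,s)f$ is bounded in $\HH_x^2$, and it is relatively compact in $L^2$ by Lemma~\ref{lem:tight}. It is thus relatively compact in $\HH^1_x$. Covering $(f_n)$ by balls centered in $\HH^2_x$, we infer that $\kappa(U_n(t,s)f_n)\lesssim\kappa(f_n)$. Since $\kappa(u_n(0))=0$, \eqref{eq:duhamel} gives
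\[
\kappa(u_n(t))\lesssim\int_0^t\bigl(\kappa(u_n(s))+\kappa(v_n(s))\bigr)ds .
\]
The same holds for $v_n$, so both quantities vanish by Gronwall's lemma.

Using Lemma~\ref{lem:tight} again, we extract a subsequence which converges in $C([0,T];L^2\times L^2)$ for every $T$. By what precedes, it converges in $\SS^1$ at each time. The limit $\Phi$ solves \eqref{eq:system} by dominated convergence, and $E(\Phi(t))=E(\Phi_0)$.

Finally, $\psi=u\otimes v$ is continuous in $L^2$ and $Q(\psi)$ is constant. Since $Q$ is a closed positive form, $\psi$ is continuous for the norm $Q^{1/2}$. Hence $\|\Phi\|_1^2=Q_0(\psi)$ is continuous. Together with weak continuity, this gives $\Phi\in C(\R_+;\SS^1)$, and Theorem~\ref{theo:main}(3) is proved.

\subsection{Generic uniqueness}
By item (3), every finite energy solution on a compact interval extends to a global one. Let $\mathcal O_k$ be the set of points of $\SS^1$ that have a neighborhood with the following property: any two global finite energy solutions starting in it satisfy $\sup_{[0,k]}\|\Phi-\tilde\Phi\|_1\le1/k$. This set is open. It contains $\SS^2$, by item (2), estimate \eqref{eq:stab} and the continuity of $E$. Since $\SS^2$ is dense in $\SS^1$, the set $\mathcal G=\bigcap_k\mathcal O_k$ has all the properties stated in item (4). \qed

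\section{Failure of uniqueness below $\HH^2$}\label{sec:nonuniq}

\subsection{Potentials and data}
Let $\lambda_n=4^n$, $n\ge1$. Fix a smooth even function $\ell\ge1$ such that $\ell=4$ for $4\le|y|\le8$ and $\ell(4y)=4\ell(y)$ for $|y|\ge4$. Then $\ell=\lambda_n$ for $\lambda_n\le|y|\le2\lambda_n$, $\ell\asymp\<y\>$, and $|\ell^{(j)}|\lesssim\<y\>^{1-j}$. We set $B(y)=y\ell(y)$, $\chi(x)=\eps\sin x$, and
\[
V_1=1+\tfrac12x^2,\qquad V_2=3+\ell^2+2\cos(2B),\qquad w=-\chi(x)B(y).
\]
Here $\eps\in(0,1]$ is so small that $|w|\le V_2/2$. Thus {\bf(H2)} holds, and so do {\bf(A1)}--{\bf(A4)} by Lemma~\ref{lem:suff}.

Let $\Sigma^s$ be the Sobolev scale of the harmonic oscillator. For an integer $m\ge0$, its norm is equivalent to $\sum_{j+k\le m}\|y^j\d^kf\|$. Since $|\d^j\cos(2B)|\lesssim\<y\>^j$, multiplication by $\cos(2B)$ is bounded on each $\Sigma^m$. The rest of $H_y$ is globally elliptic of order two. Hence $\HH^s_y=\Sigma^s$ for even $s\ge0$ by induction, and for all $s$ by interpolation and duality. Also $\HH^s_x=\Sigma^s$. The commutators $[B,H_y]=B'\d_y+\frac12B''$ and $[\chi,H_x]$ map $\Sigma^s$ to $\Sigma^{s-2}$. This gives {\bf(H3)}$_{\alpha,\beta}$ for all $\alpha,\beta$.

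Fix a real even $\varphi\in C_c^\infty(\{\frac54<|z|<\frac74\})$ with $\|\varphi\|=1$. We take $u_0=\pi^{-1/4}e^{-x^2/2}$ and
\[
v_0(y)=\sum_{n\ge1}\frac{2c_n}{\sqrt{\lambda_n}}\,\varphi\Bigl(\frac y{\lambda_n}\Bigr)\Bigl(\cos(\lambda_ny)-\frac{\cos(3\lambda_ny)}{4\lambda_n^2}\Bigr),\qquad c_n=c\,n^6\lambda_n^{-2},
\]
where $c>0$ is such that $\|v_0\|=1$. The $n$-th term is $O(n^6\lambda_n^{s-2})$ in $\Sigma^s$ for $s\ge0$, so $v_0\in\Sigma^s$ for all $s<2$. The system reads
\begin{equation}\label{eq:ab}
i\d_tu=(H_x-b\chi)u,\quad i\d_tv=(H_y-aB)v,\qquad a=\<u,\chi u\>,\quad b=\<v,Bv\>.
\end{equation}
The data and the $V_j$ are even, while $\chi$ and $B$ are odd. Therefore $(\tilde u,\tilde v)=(e^{-itH_x}u_0,e^{-itH_y}v_0)$ is a solution, with $a=b=0$. We shall find another one with $a>0$.

For given continuous $a$ and $b$, the two linear equations in \eqref{eq:ab} have unitary propagators. These are strongly continuous on every $\Sigma^s$, $s\ge0$, with bounds depending only on $s$, the time interval, $\sup|a|$ and $\sup|b|$. Indeed, for potentials whose derivatives of order at least two are bounded, the propagator is constructed in \cite{Fujiwara}, and the $\Sigma^s$ bounds follow by commuting with $y$ and $\d_y$. The term $2\cos(2B)$ is a bounded perturbation on $\Sigma^s$.

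Let $T\le1/10$, and let $a\in C([0,T])$ with $0\le a\le1$. We denote by $v^a$ the solution of the second equation, and put $b^a=\<v^a,Bv^a\>$. We then solve the first equation with $b=b^a$, and define $\mathcal Ta=\<u,\chi u\>$. Fixed points of $\mathcal T$ give solutions of \eqref{eq:ab}. We write
\[
Jf(t)=\int_0^tf(s)\,ds,\qquad A=Ja,\qquad\xi=J^2a .
\]
The functions $A$ and $\xi$ are nondecreasing, and $0\le\xi\le A\le T$. All constants below are independent of $a$, $n$ and $T$. In particular $|b^a|\lesssim1$.

\subsection{Response of the two subsystems}

\begin{lemma}\label{lem:x}
If $T$ is small, then $\mathcal Ta(t)=\int_0^t\Gamma(t,s)b^a(s)\,ds$ with $\Gamma(t,s)\asymp t-s$.
\end{lemma}

\begin{proof}
Let $\chi_\tau=e^{i\tau H_x}\chi e^{-i\tau H_x}=\eps\sin Y$, where $Y=x\cos\tau-i\sin\tau\,\d_x$. We have $\<u_0,\chi_tu_0\>=0$. Differentiating $\<u(s),\chi_{t-s}u(s)\>$ in $s$ gives the formula, with $\Gamma(t,s)=\<u(s),-i[\chi,\chi_{t-s}]u(s)\>$. Since $[x,Y]=i\sin\tau$, the Weyl relations yield
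\[
-i[\chi,\chi_\tau]=\eps^2\sin(\tfrac12\sin\tau)\bigl(\cos(x+Y)+\cos(x-Y)\bigr).
\]
Finally $\<u_0,\cos(x\pm Y)u_0\>=e^{-(1\pm\cos\tau)/2}\ge e^{-1}$, and $\|u(s)-e^{-3is/2}u_0\|\lesssim T$.
\end{proof}

The next lemma is the core of the example. It shows that the response of the second subsystem is not Lipschitz.

\begin{lemma}\label{lem:y}
If $T$ is small, then $b^a=J^2F+O(A)$, where $F\asymp\xi|\log\xi|^{13}$ (and $F=0$ where $\xi=0$).
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate solution.} Fix $n$, and write $\lambda=\lambda_n$ and $D=-i\d_z$. To a finite family $g=(g_k(t,z))_{k\text{ odd}}$, supported in $1<|z|<2$, we associate
\[
\mathcal E^ag=\lambda^{-1/2}e^{i\lambda Ay-i\theta}\sum_kg_k(t,y/\lambda)e^{ik\lambda y},\qquad\theta=(3+\tfrac32\lambda^2)t+\tfrac12\lambda^2J(A^2).
\]
On its support, $B=\lambda y$ and $V_2=3+\lambda^2+e^{2i\lambda y}+e^{-2i\lambda y}$. Hence $(i\d_t-H_y+aB)\mathcal E^ag=\mathcal E^ar$, where
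\[
r_k=i\d_tg_k-\Bigl(\tfrac12\lambda^2(k^2-1)+k\lambda^2A+(k+A)D+\tfrac12\lambda^{-2}D^2\Bigr)g_k-g_{k-2}-g_{k+2}.
\]
We define $g=g^a$ by
\begin{equation}\label{eq:modes}
i\d_tg_{\pm1}=\bigl(\pm\lambda^2A+(A\pm1)D\bigr)g_{\pm1}+g_{\mp1},\qquad g_{\pm1}(0)=\varphi,
\end{equation}
by $g_{\pm3}=-g_{\pm1}/(4\lambda^2)$, and by $g_k=0$ otherwise. The system \eqref{eq:modes} propagates at speed at most $2$, so the support condition holds for $t\le1/10$. It conserves the $H^m$ norms of the pair $(g_1,g_{-1})$, and Duhamel's formula gives
\begin{equation}\label{eq:gdiff}
\|g^a\|_{H^m}\lesssim1,\qquad\|g^a-g^0\|_{H^m}\lesssim\lambda^2A .
\end{equation}
The nonzero components of $r=r^a$ are
\begin{gather*}
r_{\pm1}=\lambda^{-2}(\tfrac14-\tfrac12D^2)g_{\pm1},\qquad r_{\pm5}=\tfrac14\lambda^{-2}g_{\pm1},\\
r_{\pm3}=\pm\tfrac12Ag_{\pm1}+\tfrac14\lambda^{-2}\bigl(\pm2Dg_{\pm1}+\tfrac12\lambda^{-2}D^2g_{\pm1}-g_{\mp1}\bigr).
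\end{gather*}
Thus $\|r^0\|_{H^m}\lesssim\lambda^{-2}$ and $\|r^a-r^0\|_{H^m}\lesssim A$. For any family $g$ with $|k|\le5$ we have $\|\mathcal E^ag\|_{\Sigma^m}\lesssim\lambda^m\|g\|_{H^m}$. For $m=0,1$ we also have $\|(\mathcal E^a-\mathcal E^0)g\|_{\Sigma^m}\lesssim\lambda^{m+2}A\|g\|_{H^m}$. So $f_n^a=\mathcal E^ag^a$ and $R^a_n=\mathcal E^ar^a$ satisfy
\begin{equation}\label{eq:four}
\|f_n^a\|_{\Sigma^1}\lesssim\lambda_n,\quad\|f^a_n-f^0_n\|\lesssim\lambda_n^2A,\quad\|R_n^0\|_{\Sigma^3}\lesssim\lambda_n,\quad\|R_n^a-R_n^0\|_{\Sigma^1}\lesssim\lambda_nA .
\end{equation}

\emph{Step 2: the error.} Set $f^a=\sum c_nf_n^a$, $R^a=\sum c_nR_n^a$ and $q^a=v^a-f^a$. Then $q^a(0)=0$, and
\[
(i\d_t-H_y)q^0=-R^0,\qquad(i\d_t-H_y+aB)(q^a-q^0)=R^0-R^a-aBq^0 .
\]
Since $\sum c_n\lambda_n<\infty$, \eqref{eq:four} gives first $\|q^0\|_{\Sigma^3}\lesssim1$, and then $\|q^a-q^0\|_{\Sigma^1}\lesssim A$. It also gives $\|f^a\|_{\Sigma^1}\lesssim1$ and $\|\<y\>^{-1}(f^a-f^0)\|\lesssim A$. Recalling that $b^0=0$, we write
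\[
b^a=\<f^a,Bf^a\>-\<f^0,Bf^0\>+2\RE\<q^0,B(f^a-f^0)\>+\RE\<q^a-q^0,B(2f^a+q^a+q^0)\>.
\]
As $|B|\lesssim\<y\>^2$, the last two terms are $O(A)$.

\emph{Step 3: the main term.} The $f_n^a$ have disjoint supports, and
\[
\<f^a_n,Bf^a_n\>=\lambda^2\sum_{j,k}\int z\,\overline{g_j}g_k\,e^{i(k-j)\lambda^2z}dz .
\]
By one integration by parts and \eqref{eq:gdiff}, the terms $j\ne k$ differ from their values at $a=0$ by $O(\lambda^2A)$. The diagonal terms add up to $\lambda^2(1+\frac1{16}\lambda^{-4})Z$, where $Z=\int z(|g_1|^2+|g_{-1}|^2)dz$. Let $G_n=\IM\<g_1,g_{-1}\>$. From \eqref{eq:modes},
\[
Z'=2A+\|g_1\|^2-\|g_{-1}\|^2,\qquad(\|g_1\|^2-\|g_{-1}\|^2)'=4G_n,
\]
so that $Z=2\xi+4J^2G_n$.

The functions $h_\pm=e^{\pm i\lambda^2\xi}g_{\pm1}(t,z+\xi)$ solve $i\d_th_\pm=\pm Dh_\pm+e^{\pm2i\lambda^2\xi}h_\mp$. Let $h^0_\pm$ correspond to $a=0$. Then $\|h_\pm-h_\pm^0\|\lesssim t\lambda^2\xi$. By symmetry $h_-^0(t,z)=h^0_+(t,-z)$, so $\<h_+^0,h_-^0\>$ is real, and it equals $1+O(t)$. Therefore
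\[
G_n=\IM\bigl(e^{2i\lambda_n^2\xi}\<h_+,h_-\>\bigr)=\sin(2\lambda_n^2\xi)+O(t\lambda_n^2\xi).
\]
In particular $Z=0$ when $a=0$. For small $T$ we get $G_n\asymp\lambda_n^2\xi$ whenever $\lambda_n^2\xi\le\frac12$. In all cases $|G_n|\le1$.

Since $\sum c_n^2\lambda_n^2<\infty$, we have shown that $b^a=J^2F+O(A)$, with
\[
F=4\sum_nc_n^2\lambda_n^2\bigl(1+\tfrac1{16}\lambda_n^{-4}\bigr)G_n .
\]
If $\xi>0$, let $N\asymp|\log\xi|$ be the largest $n$ with $\lambda_n^2\xi\le\frac12$. The sum over $n\le N$ is $\asymp\xi\sum_{n\le N}n^{12}\asymp\xi N^{13}$. The rest is $O(\sum_{n>N}n^{12}\lambda_n^{-2})=O(\xi N^{12})$. As $N$ is large when $T$ is small, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:nonuniq}}
Let $a_*=\frac{d^2}{dt^2}e^{-1/t}$. On $[0,T]$ we have $0\le a_*\le t^{-4}e^{-1/t}\le1$. Consider the closed convex set
\[
\mathcal K=\{a\in C([0,T]):\ a_*\le a\le1\}.
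\]
Since $|\mathcal Ta|\le\eps$, the map $a\mapsto\max(a_*,\mathcal Ta)$ sends $\mathcal K$ to itself. It is continuous, because $a\mapsto v^a\in C([0,T];\Sigma^1)$ is continuous. The latter fact follows from Duhamel's formula for data in $\Sigma^3$, and then for $v_0$ by density. The image is relatively compact, because $|(\mathcal Ta)'|\le\|\d_xu\|\lesssim1$. Schauder's theorem gives $a\in\mathcal K$ with $a=\max(a_*,\mathcal Ta)$.

We claim that $\mathcal Ta\ge a_*$ if $T$ is small. By Lemmas~\ref{lem:x} and~\ref{lem:y}, the nondecreasing function $M=J^4F$ satisfies
\[
c'M-CJ^3a\le\mathcal Ta\le CM+CJ^3a
\]
for some $c'>0$. Since $\xi\ge e^{-1/t}$, we have $F\gtrsim t^{-13}e^{-1/t}$. As $J(t^{-m}e^{-1/t})\sim t^{2-m}e^{-1/t}$ when $t\to0$, it follows that
\[
M\gtrsim t^{-5}e^{-1/t}\ge a_*/T .
\]
Hence $a(t)\le CM(t)+CT^3\sup_{[0,t]}a$, which implies $a\lesssim M$ for small $T$. But then $\mathcal Ta\ge(c'-CT^3)M\ge a_*$ for small $T$, as claimed.

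Thus $a=\mathcal Ta$, and we have a solution $(u,v)$ on $[0,T]$ with $\<u,\chi u\>>0=\<\tilde u,\chi\tilde u\>$ for $t>0$. Here $a\in C^1$, and
\[
\frac d{dt}\|u\|_1^2=a'b,\qquad\frac d{dt}\bigl(\|v\|_1^2-a\<v,Bv\>\bigr)=-a'b .
\]
The second identity holds for smooth solutions of the linear equation, and extends to $\Sigma^1$ by density. So the energy is conserved. We continue the solution beyond $T$ by Theorem~\ref{theo:main}(3). It solves the linear equations \eqref{eq:ab} with continuous $a$ and $b$, and so it keeps the regularity of its datum. \qed

\section{Blow-up beyond the gradient condition}\label{sec:blowup}

We call \emph{configuration} a tuple $(V_1,V_2,w,u,v)$ with the following properties. The functions $V_j-1$ and $w$ belong to $C_c^\infty$, and \eqref{eq:almost} holds. The pair $(u,v)$ solves the equations in \eqref{eq:system} on $[0,1]$, is smooth with values in every $H^k$, and satisfies $\|u\|,\|v\|<1$. We set
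\[
N(u)=\|H_xu(0)\|+\sup_{[0,1]}\|V_1^{3/4}u\|,\qquad\Var(u,t)=\int_0^t\bigl\|\d_s|u|^2\bigr\|_{L^1}ds,
\]
and likewise for $v$. Note that $\Var(u,t)$ is the supremum of $\iint|u|^2\d_s\theta$ over real $\theta\in C_c^\infty((0,t)\times\R)$ with $|\theta|\le1$. In particular it is lower semicontinuous for convergence in $C([0,1];L^2_{\rm loc})$.

\subsection{Amplification}
A large variation in one component can be turned into an exponentially larger variation in the other, at a small cost for the data.

\begin{lemma}\label{lem:amp}
There is an absolute constant $c_*>0$ with the following property. Consider a configuration with $\Var(u,t_1)>K$. Let $\tau,\mu,\eta,R>0$ satisfy $t_1+3\tau\le1$ and $\mu^2<1-\|v\|^2$. Then there is a configuration $(V_1,V_2^\sharp,w^\sharp,u^\sharp,v^\sharp)$ such that:
\begin{enumerate}
\item[(a)] $V_2^\sharp=V_2$ and $w^\sharp=w$ for $y\le R$;
\item[(b)] at all times, $\|v^\sharp-v\|\le2\mu$ and
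\[
\|u^\sharp-u\|+\|v^\sharp-v\|_{L^2(-R,R)}+\bigl|\|v^\sharp\|^2-\|v\|^2-\mu^2\bigr|\le\eta;
\]
\item[(c)] $N(u^\sharp)\le N(u)+\eta$ and $N(v^\sharp)\le N(v)+5\mu$, where $N(v^\sharp)$ is computed with $V_2^\sharp$;
\item[(d)] $\Var(v^\sharp,t_1+3\tau)>c_*\mu^2\tau e^{K/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: accelerating a classical particle.} Let $\rho=|u|^2$. Choose $\theta\in C_c^\infty((0,t_1)\times\R)$ with $|\theta|\le\frac16$ and $\iint\theta\,\d_t\rho>K/6$. Let $\sigma$ be the square of a nonnegative function in $C_c^\infty((0,t_1))$, with $\sigma\le\frac12$, and with $\sigma=\frac12$ near the projection of $\supp\theta$ on the time axis. For $0\le t\le t_1$, put
\[
m(t)=\int\theta\rho\,dx,\qquad e(t)=\exp\Bigl(\int_0^t\!\!\int\theta\,\d_s\rho\,dx\,ds\Bigr),\qquad z(t)=\int_0^t\sqrt{2(1-\sigma)e}\,ds .
\]
Let $z_1=z(t_1)$ and $M=e(t_1)>e^{K/6}$. We define $U(z)$ and $B(x,z)$ by
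\[
U(z(t))=(\sigma(t)-m(t))e(t),\qquad B(x,z(t))=\theta(t,x)e(t),
\]
and by zero for $z\notin[0,z_1]$. Both are smooth and compactly supported. Since $|m|\le\frac16$, we have
\begin{equation}\label{eq:UB}
U\ge0,\qquad\sqrt U\in C_c^\infty,\qquad|B|\le U/2,\qquad\inf_{\supp B}U>0 .
\end{equation}
Let $\Pi(t,z)=U(z)+\int B(x,z)\rho(t,x)dx$. Along $z(t)$ we have $\frac12\dot z^2+\Pi=e$ and $\d_t\Pi=\dot e$. As $\dot z>0$, this implies $\ddot z=-\d_z\Pi$. So $z(t)$ is a trajectory of the Hamiltonian $\frac12\zeta^2+\Pi(t,z)$, and its energy goes from $1$ to $M$.

\emph{Step 2: spreading the outgoing trajectories.} Consider the trajectory that passes through $(z_1,\sqrt{2(M+s)})$ at time $t_1$. By continuity, there is $s_0\in(0,M]$ such that for $0<s\le s_0$ it stays in $z<z_1$ before $t_1$, and at time $0$ it lies in
\[
\Omega=\{(z,\zeta):\ \tfrac12\zeta^2+U(z)<2\}.
\]
We have no lower bound on $s_0$, so we insert a barrier that spreads these trajectories over a definite length. Let $z_2=z_1+\tau\sqrt{s_0/2}$. Add to $U$ the square of a nonnegative function in $C_c^\infty((z_1,z_2))$, this square having maximum $M$. We keep the notations $U,\Pi,\Omega$, and \eqref{eq:UB} remains true. The time needed to cross the barrier is
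\[
\Theta(s)=\int_{z_1}^{z_2}\frac{dz}{\sqrt{2(M+s-U(z))}} .
\]
It satisfies $\Theta'<0$, $\Theta(0^+)=\infty$ and $\Theta(s_0)\le\tau/2$. If $\Theta(s)<2\tau$, the position at time $t_2=t_1+2\tau$ is $z_2+(2\tau-\Theta(s))\sqrt{2(M+s)}$. This function of $s$ has a positive derivative, and its range contains $(z_2,z_2+L)$, where $L=\tau\sqrt{2M}$. Inverting it, we obtain a smooth function $p$ on $(z_2,z_2+L)$ such that
\[
p'>0,\qquad\sqrt{2M}\le p\le2\sqrt M,
\]
and such that the trajectory through $(z,p(z))$ at time $t_2$ lies in $\Omega$ at time $0$.

\emph{Step 3: quantization.} Fix once and for all nonnegative profiles $\omega_0\in C_c^\infty((0,4))$ and $\omega_1\in C_c^\infty((\frac13,\frac23))$ of unit $L^2$ norm, with $\omega_0$ constant and positive on $[\frac13,3]$. Let $\varphi_j=L^{-1/2}\omega_j((z-z_2)/L)$, and let $S_0'=p$. For small $h>0$, consider the auxiliary system
\begin{equation}\label{eq:aux}
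\begin{aligned}
i\d_tu^h&=\Bigl(H_x+W_1[v^h]+h^{-1}\int B(x,z)|f|^2dz\Bigr)u^h,\qquad i\d_tv^h=(H_y+W_2[u^h])v^h,\\
ih\d_tf&=\bigl(-\tfrac12h^2\d_z^2+\Pi^h\bigr)f,\qquad\Pi^h=U+\int B(x,\cdot)|u^h|^2dx,
\end{aligned}
\end{equation}
with data \emph{at time $t_2$} given by $u^h=u(t_2)$, $v^h=v(t_2)$ and $f=\mu(\varphi_0+h\varphi_1e^{iS_0/h})$. For fixed $h$, the potentials and their derivatives are bounded in terms of the conserved $L^2$ norms. So the solution exists on $[0,1]$ and is smooth in every $H^k$. In this step and the next, $h\to0$ while all other parameters are fixed.

The potential $\Pi^h$ vanishes for $z\ge z_2$, and is bounded in every $C^k_z$ uniformly in $h$. The propagator of the third equation is therefore uniformly bounded on the spaces $H^k_h$, with norms $\sum_{j\le k}\|(h\d_z)^jf\|$. Let $f_1$ be the solution of this linear equation with $f_1(t_2)=\varphi_1e^{iS_0/h}$. The function $f_0=\varphi_0+\frac{ih}2(t-t_2)\varphi_0''$ is supported in $z>z_2$, and solves the equation up to $O(h^3)$. Hence
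\begin{equation}\label{eq:f}
f=\mu f_0+\mu hf_1+O(h^2)\quad\text{in }C([0,1];H_h^k),\text{ for every }k .
\end{equation}
It follows that $h^{-1}\int B|f|^2dz=O(h)$ in every $C^k_x$. By Gronwall's lemma, $(u^h,v^h)\to(u,v)$ in every $C([0,1];H^k)$. Hence $\Pi^h\to\Pi$ in every $C([0,1];C^k_z)$.

We now apply Egorov's argument, using the semiclassical Weyl calculus \cite[Chapters~4 and~5]{Zworski}. The flow of $\frac12\zeta^2+\Pi$ from time $t_2$ to time $0$ maps $\{(z,p(z)):z\in\supp\varphi_1\}$ onto a compact subset of $\Omega$. Take $q_0\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near this subset, and let $q_t$ be its transport by the flow. Then
\[
\|(1-\Op_h(q_{t_2}))f_1(t_2)\|\to0,\qquad
\bigl\|[ih\d_t+\tfrac12h^2\d_z^2-\Pi^h,\Op_h(q_t)]\bigr\|_{L^2\to L^2}=o(h).
\]
So $(1-\Op_h(q_0))f_1(0)\to0$ in $L^2$. Being bounded in $H_h^4$, it also tends to $0$ in $H^2_h$. Let $P_h=-\frac12h^2\d_z^2+U$. Since $\|P_h\Op_h(q_0)\|\le2+o(1)$, we get $\|P_hf_1(0)\|\le2+o(1)$. Together with \eqref{eq:f} and $Uf_0=0$, this yields
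\begin{equation}\label{eq:cost}
\|(1+h^{-1}P_h)f(0)\|\le3\mu+o(1),\quad\sup_{[0,1]}\|(1+h^{-1}U)^{3/4}f\|\le\mu+o(1),\quad\|f\|\to\mu .
\end{equation}

\emph{Step 4: interference.} Let $t=t_2+s$ with $0\le s\le\tau$. Since $p'>0$, the free rays $z+sp(z)$ do not cross, and they stay in the region where $\Pi^h=0$. The WKB method gives $f_1=\varphi e^{iS/h}+O(h)$ in $H^2_h$, where $\d_tS+\frac12(\d_zS)^2=0$, $S(t_2)=S_0$, and
\[
\d_zS(t,z+sp(z))=p(z),\qquad\varphi(t,z+sp(z))=\varphi_1(z)\,(1+sp'(z))^{-1/2}.
\]
The amplitude $\varphi(t)$ is supported in $z_2+[L/3,3L]$, and $\int\varphi(t)\,dz\ge\int\varphi_1\,dz$. Thus
\[
\int\varphi_0\,\varphi(t)\,dz\ge\omega_0(1)\int\omega_1=:2c_* .
\]
By \eqref{eq:f}, $f=\mu\varphi_0+O(h)$ and $h\d_z^2f=-\mu(\d_zS)^2\varphi e^{iS/h}+O(h)$ in $L^2$. Hence
\[
\d_t|f|^2=-h\IM(\bar f\d_z^2f)=\mu^2\varphi_0\varphi\,(\d_zS)^2\sin(S/h)+O(h)\quad\text{in }L^1 .
\]
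We have $|\sin(S/h)|\ge\frac12(1-\cos(2S/h))$ and $(\d_zS)^2\ge2M$. The integral containing the cosine tends to zero, because its phase is nonstationary. Therefore
\begin{equation}\label{eq:gain}
\liminf_{h\to0}\Var(f,t_2+\tau)\ge2c_*\mu^2\tau M .
\end{equation}

\emph{Step 5: gluing.} For large $Y$, set
\begin{gather*}
V_2^\sharp=V_2+h^{-1}U(\sqrt h(y-Y)),\qquad w^\sharp=w+h^{-1}B(x,\sqrt h(y-Y)),\\
F^Y(t,y)=e^{-it}h^{1/4}f(t,\sqrt h(y-Y)).
\end{gather*}
The new terms of the potentials are supported in $y\ge Y$. Once $Y$ is large, they are disjoint from the old ones, and (a) holds.

Let us check \eqref{eq:almost} for small $h$. Since $\sqrt U$ is smooth and nonnegative, $|(\sqrt U)'|\le CU^{1/4}$. Thus $|U'|\le CU^{3/4}$, and
\[
h^{-1/2}|U'|\le Ch^{1/4}(U/h)^{3/4}\le1+U/h .
\]
The bound on $|w^\sharp|$ follows from \eqref{eq:UB}. On the support of $w^\sharp-w$ we have $|\nabla w^\sharp|\le C/h$ and $V_2^\sharp\ge c/h$, with $c,C>0$ independent of $h$. The gradient bound therefore holds as soon as $\gamma(c/h)\ge C/c$. This is where we use that $\gamma$ is unbounded.

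Now fix a small $h$, and let $Y\to\infty$. By \eqref{eq:aux}, the pair $(u^h,v^h+F^Y)$ solves the system with potentials $V_1,V_2^\sharp,w^\sharp$, up to an error. Each error term contains either $F^Y$ multiplied by $V_2-1$ or $w$, or $v^h$ multiplied by $V_2^\sharp-V_2$ or $w^\sharp-w$. So the error tends to zero in $C([0,1];H^2)$. Let $(u^\sharp,v^\sharp)$ be the exact solution with the same value at $t=0$. The $C^2$ norms of the potentials do not depend on $Y$, and Gronwall's lemma gives
\[
(u^\sharp,v^\sharp)-(u^h,v^h+F^Y)\to0\quad\text{in }C([0,1];H^2\times H^2).
\]
Properties (b) and (c) now follow from $(u^h,v^h)\to(u,v)$ and \eqref{eq:cost}, by taking first $h$ small and then $Y$ large. Finally $v^\sharp(t,\cdot+Y)\to F^0$ in $C([0,1];L^2_{\rm loc})$, so (d) follows from \eqref{eq:gain} and lower semicontinuity.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:blowup}}
We start with $V_1=V_2=1$, $w=0$, and two free Gaussian solutions of squared norm $\frac12$. Given $K_0$, we can ensure $\Var(u,\frac12)>K_0$ by giving $u$ a large momentum. We then apply Lemma~\ref{lem:amp} repeatedly, exchanging the roles of $x$ and $y$ each time. We index the resulting configurations by $n\ge0$.

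At stage $n$ we take $\tau_n=2^{-n}/12$, so that $\frac12+3\sum\tau_n=1$. We let $\mu_n^2$ be half of the defect $1-\|\cdot\|^2$ of the component that receives the new packets. We take $\eta_n\le2^{-n}$ so small that, over any two consecutive stages, each defect is multiplied by a factor in $[\frac13,\frac23]$, and that $\mu_1^2\ge\frac18$. Then both norms tend to $1$, $\sum\mu_n<\infty$, and $\mu_n^2\ge3^{-n}/8$. The successive lower bounds in (d) satisfy $K_{n+1}\ge c\,6^{-n}e^{K_n/6}$ with an absolute $c>0$. If $K_0$ is large, then $K_n\ge2^nK_0$ by induction.

Each bound $\Var>K_n$ is witnessed by one compactly supported test function. By (b), we can choose $R_n\to\infty$ so large, and $\eta_n$ so small, that the finitely many strict inequalities already obtained survive stage $n$.

By (a), the potentials are eventually independent of $n$ on each compact set. Their limits $V_1,V_2,w$ are smooth and satisfy \eqref{eq:almost}. By (b), $(u_n,v_n)$ converges in $C([0,1];L^2\times L^2)$ to a normalized pair $\Phi=(u,v)$, and
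\begin{equation}\label{eq:infinite}
\sup\Bigl\{\iint|u|^2\d_t\theta:\ \theta\in C_c^\infty((0,1)\times\R),\ |\theta|\le1\Bigr\}=\infty .
\end{equation}

We claim that $\Phi$ is a finite energy solution with $\Phi(0)\in\SS^2$. By (c), $N(u_n)$ and $N(v_n)$ are bounded. The constant in Lemma~\ref{lem:suff} is uniform in $n$, so $\|V_{1,n}u_n(0)\|+\|\d_x^2u_n(0)\|$ is bounded. Hence $u(0)\in\HH^2_x$, and $u_n(0)\to u(0)$ in $H^1$. H\"older's inequality gives
\[
\int_{|x|>r}V_{1,n}|u_n|^2dx\le N(u_n)^{4/3}\|u_n\|_{L^2(|x|>r)}^{2/3}.
\]
Thus $V_{1,n}^{1/2}u_n\to V_1^{1/2}u$ in $C([0,1];L^2)$. The same holds for $v_n$. It follows that the mean fields converge locally uniformly, and that all the potential terms in the energy converge. The energies converge to $E(\Phi(0))$ at $t=0$, and they are conserved. So the kinetic energies are bounded, and $E(\Phi(t))\le E(\Phi(0))$ by weak lower semicontinuity. This proves the claim.

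Suppose that $T^*>1$ for the datum $\Phi(0)$. By the uniqueness statement in Theorem~\ref{theo:main}(1), $\Phi$ is strong on $[0,1]$. Then $\|\d_t|u|^2\|_{L^1}\le2\|\d_tu\|$ is bounded, which contradicts \eqref{eq:infinite}. \qed

\section{Proof of Lemma~\ref{lem:suff}}\label{sec:sufficient}

The first assertion is a classical computation; see \cite{EG}. Let $V=V_j$, $\nu=1-c_0$ and $L=-\frac12\Delta+\nu V$. For $f\in C_c^\infty$,
\begin{align*}
\RE\<Vf,Lf\>&=\nu\|Vf\|^2+\frac12\int V|\nabla f|^2+\frac12\RE\int\bar f\,\nabla V\cdot\nabla f\\
&\ge\nu\|Vf\|^2-\frac18\int\frac{|\nabla V|^2}V|f|^2\ge\nu\|Vf\|^2-C\|Vf\|\,\|f\|.
\end{align*}
Since $\nu\|f\|\le\|Lf\|$, this proves {\bf(A3)}, with a constant depending only on $c_0$ and $\sup|\nabla V|/V$.

For the second assertion, take $w_0=0$ and $w_j=\vartheta_jw$, where $\vartheta_j=V_j/(V_1+V_2)$. We have $|\nabla\vartheta_j|\lesssim\vartheta_j$. So \eqref{eq:grad} gives $|w_j|+|\nabla w_j|\lesssim\vartheta_j(V_1+V_2)=V_j$. \qed

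\end{document}
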